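# Mirror reflections and maps between 2–bridge links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohtsuki, Riley and Sakuma obtained epimorphisms between 2–bridge link groups from a reflection group of the modular tessellation, and realized them by branched fold maps. We give short proofs of both results. Each generating reflection comes from a mirror reflection of the bridge sphere, which is homotopic to the identity through a rational tangle. These homotopies give the epimorphism, and when stacked on one another they form the branched fold map.

## 1 Introduction

We write $G(K)=\pi_1(S^3-K)$ for the group of a link $K$, and $K(r)$ for the 2–bridge link of slope $r\in\hat{\mathbb Q}=\mathbb Q\cup\{\infty\}$. A basic problem is to find the slopes $\tilde r$ for which $G(K(\tilde r))$ maps onto a given $G(K(r))$. Ohtsuki, Riley and Sakuma [7] proved two theorems on this problem, and our purpose is to simplify their proofs. The first theorem is proved in Section 4.

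**Theorem 1.1** ([7, Theorem 1.1]). *Suppose that $\tilde r$ lies in the $\hat\Gamma_r$–orbit of $r$ or of $\infty$. Then some epimorphism $G(K(\tilde r))\to G(K(r))$ carries the upper meridian pair of $K(\tilde r)$ to the upper meridian pair of $K(r)$.*

Meridian pairs are recalled in Section 3. To define $\hat\Gamma_r$, let $\mathcal D$ be the modular (Farey) tessellation of the hyperbolic plane, whose vertex set is $\hat{\mathbb Q}$. Then $\hat\Gamma_r$ is the group generated by the reflections in those edges of $\mathcal D$ which end at $\infty$ or at $r$.

The second theorem, proved in Section 5, realizes the epimorphism by a map with simple singularities.

**Theorem 1.2** ([7, Theorem 1.2]). *Under the same hypothesis, such an epimorphism is induced by a proper branched fold map $f\colon(S^3,K(\tilde r))\to(S^3,K(r))$ with the following properties.*

1. *The fold surface is a disjoint union of level 2–spheres.*
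2. *The branch curve has index 2 and misses $K(\tilde r)$, and each of its components lies in a level 2–sphere.*

The terminology is that of [7]. The map $f$ is *proper* if $f^{-1}(K(r))=K(\tilde r)$. It is a *branched fold map* if, near each point and in suitable local coordinates, it has one of the forms
$$
(x_1,x_2,x_3)\mapsto(x_1,x_2,x_3),\qquad
(x_1,x_2,x_3)\mapsto(x_1^2,x_2,x_3),\qquad
(\zeta,x_3)\mapsto(\zeta^k,x_3),
$$
where $\zeta=x_1+ix_2$. Points of the second kind make up the *fold surface*. Points of the third kind make up the *branch curve*, and $k$ is the *index*. We use topological coordinates; for smooth ones see Remark 5.4.

A *height function* for a 2–bridge link is a function $S^3\to[-1,1]$ whose two extreme level sets are disks meeting the link transversely in two interior points. Its other level sets, the *level 2–spheres*, are required to be spheres meeting the link transversely in four points.

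The idea of both proofs is to write an element of $\hat\Gamma_r$ as a product of single reflections, and to treat each reflection in coordinates adapted to its own edge. All the factors then look alike, and one model handles them.

In Section 2 we discuss earlier work, and in Section 3 we fix notation. The logical plan of Sections 4 and 5 is
$$
\text{Theorem 1.1}\ \Longleftarrow\ \text{Lemma 4.1}\ \Longrightarrow\ \text{Lemma 5.1}\ \Longrightarrow\ \text{Theorem 1.2}.
$$
In Section 6 we raise a question about higher bridge numbers.

## 2 Earlier constructions

In this section we say which ideas are borrowed and which steps are removed.

The proof of Theorem 1.1 in [7] shows that the loop of slope $\tilde r$ is nullhomotopic in $S^3-K(r)$, and we keep this strategy. Its key step [7, Lemma 4.4(2)], which goes back to Komori and Series [4], has two cases. One reflection is treated by a homotopy equivalence onto a twice punctured disk, and a parabolic element is treated by a Dehn twist. Our mirror reflection is the one used there, now applied to every edge. This makes the Dehn twist unnecessary, and a straight-line homotopy replaces the homotopy equivalence. The original proof was already short, so the saving here is modest.

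The larger saving is in Theorem 1.2, which has a separate proof in [7, Sections 5 and 6]. There the orbit is described by continued fractions, or equivalently by products of matrices. That description is converted to a plat presentation, using Schubert's classification, even expansions and flypes. The map is then built on the plat, with four cases for the braid blocks and two for the twist blocks. The account by Hoste and Shanahan [2, Section 4] also proceeds through plats. We need no normal form, continued fraction or link diagram, and we use only one kind of block between the two end balls.

That block, a double branched covering of a ball by $S^2\times I$, is not new. It appears as a quotient by a $\pi$–rotation in the proof of [7, Theorem 6.1]. Its analogue for handlebodies underlies Sakuma's branched fibration theorem [8]; see Koda and Sakuma [3, Section 9]. Our stacking is the concatenation of "homotopy motions" in the sense of [3], and our formula for the block is a rescaling of the classical oblate spheroidal coordinates. What we add is the observation that one such block for each reflection already gives all of Theorem 1.2.

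Converses to Theorem 1.1 were proved by Lee and Sakuma [5] and by Aimi, Lee, Sakai and Sakuma [1]. No result cited in this section is used in our proofs.

## 3 The Conway sphere and rational tangles

In this section we collect standard definitions and facts; see [7, Section 3].

Let $H$ be the group of maps $v\mapsto\pm v+2w$ $(w\in\mathbb Z^2)$ of $\mathbb R^2$. The *Conway sphere* is $(\Sigma,P)=(\mathbb R^2,\mathbb Z^2)/H$. It is the double of the unit square, and $P$ is the set of four corners. A line of slope $q\in\hat{\mathbb Q}$ missing $\mathbb Z^2$ projects to a simple loop $\alpha_q$ in $\Sigma-P$, well defined up to isotopy.

Two slopes span an edge of $\mathcal D$ exactly when primitive vectors with these slopes form a basis of $\mathbb Z^2$. The group $GL(2,\mathbb Z)$ acts on slopes by automorphisms of $\mathcal D$, and the reflection in the edge $\langle0,\infty\rangle$ is $q\mapsto-q$.

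A *rational tangle* is a 3–ball containing two properly embedded arcs, simultaneously parallel to the boundary, together with an identification of the boundary pair with $(\Sigma,P)$. It has *slope* $s$ if $\alpha_s$ bounds a disk separating the arcs.

**(T1)** *Two rational tangles of the same slope are related by a homeomorphism which is the identity on $\Sigma$.*

Indeed, extend the identity over the separating disks, and then by coning over the two remaining balls, each of which contains one unknotted arc.

We write $T(s)=(B^3,t(s))$ for the tangle of slope $s$. By definition,
$$
(S^3,K(s))=T(\infty)\cup_\Sigma T(s),
$$
and the two halves are the *upper* and *lower* tangles. The free group $\pi_1(B^3-t(\infty))$ has a standard basis consisting of one meridian of each arc. Its image in $G(K(s))$ is the *upper meridian pair*. Van Kampen's theorem gives:

**(T2)** $G(K(s))=\pi_1(B^3-t(\infty))/\langle\langle\alpha_s\rangle\rangle$. *In particular, the upper meridian pair generates $G(K(s))$.*

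## 4 Constructing the epimorphism

In this section we prove Theorem 1.1. We use coordinates $(X,Y,Z)$ on $\mathbb R^3$ and call the $Z$–direction vertical.

**Lemma 4.1.** *Let $\rho$ be the reflection in an edge of $\mathcal D$ with an endpoint $s$. Then $\Sigma$ can be identified with the unit sphere in $\mathbb R^3$ so that:*

1. *$P=\{(\pm1,0,\pm1)/\sqrt2\}$, and $\alpha_s$ is the circle $X=0$;*
2. *the mirror reflection $\sigma(X,Y,Z)=(X,Y,-Z)$ takes $\alpha_q$ to $\alpha_{\rho(q)}$ for every $q\in\hat{\mathbb Q}$.*

*Proof.* Let $s'$ be the other endpoint, and let $v',v$ be a basis of $\mathbb Z^2$ with slopes $s',s$. Write the points of $\mathbb R^2$ as $xv'+yv$. The group $H$ has the same form in these coordinates. Hence $\Sigma$ is the double of the square $0\le x,y\le1$, and $\alpha_s$ is the double of the segment $x=1/2$.

The affine map $(x,y)\mapsto(x,1-y)$ descends to $\Sigma$, where it reflects both squares from top to bottom. It acts on slopes as $\rho$ does, since both change the sign of the slope measured in the coordinates $(x,y)$.

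Now stretch the square radially from its center onto the unit disk of the $(X,Z)$–plane, and lift its two copies to the hemispheres $Y\ge0$ and $Y\le0$. The affine map becomes $\sigma$. $\square$

*Proof of Theorem 1.1.* Let $\rho$ be the reflection in an edge with an endpoint $s\in\{\infty,r\}$. By Lemma 4.1(1) and (T1), the tangle $T(s)\subset(S^3,K(r))$ is the unit ball with the two vertical chords ending in $P$. Slide each point $p\in\Sigma-P$ vertically to $\sigma(p)$. This homotopy misses the chords, so $\alpha_q$ is homotopic to $\alpha_{\rho(q)}$ in $S^3-K(r)$ for every $q$.

Thus the set of slopes $q$ for which $\alpha_q$ is nullhomotopic in $S^3-K(r)$ is $\hat\Gamma_r$–invariant. It contains $\infty$ and $r$, and therefore $\tilde r$. By (T2), the identity of $\pi_1(B^3-t(\infty))$ induces the required epimorphism. $\square$

## 5 Constructing the branched fold map

In this section we prove Theorem 1.2. The homotopy just used keeps the equator $C=\Sigma\cap\{Z=0\}$ still. If the sphere is made to shrink a little as it flattens, the homotopy becomes a branched covering. Put $I=[-1,1]$.

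**Lemma 5.1.** *Let $s$ and $\sigma$ be as in Lemma 4.1. There is a double branched covering $F\colon\Sigma\times I\to B^3$ of the ball of $T(s)$, with branch curve $C\times\{0\}$, such that*
$$
F(p,1)=p,\qquad F(p,-1)=\sigma(p),\qquad F^{-1}(t(s))=P\times I .
$$

*Proof.* Define a map to the unit ball by
$$
F\big((X,Y,Z),u\big)=\big(c(u)X,\ c(u)Y,\ uZ\big),\qquad c(u)=\sqrt{(1+u^2)/2}.
$$
It has the stated values at $u=\pm1$, and it is invariant under the involution $\iota(p,u)=(\sigma(p),-u)$.

For $0<u\le1$, the map $F$ takes each of $\Sigma\times\{\pm u\}$ homeomorphically onto the ellipsoid $E_u$ with semi-axes $c(u),c(u),u$. It flattens $\Sigma\times\{0\}$ onto a disk $E_0$, identifying $p$ only with $\sigma(p)$. All three semi-axes increase strictly and continuously with $u$, so the surfaces $E_u$ $(0\le u\le1)$ are disjoint and fill the ball. Hence the fibers of $F$ are the orbits of $\iota$, and by compactness $F$ is the quotient map of $\iota$.

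The fixed set of $\iota$ is $C\times\{0\}$, and away from it $F$ is a local homeomorphism. Near it, take as coordinates $\zeta=Z+iu$ and the longitude $\theta$. Then $\iota(\zeta,\theta)=(-\zeta,\theta)$, so the quotient map is $(\zeta,\theta)\mapsto(\zeta^2,\theta)$.

Finally, $P\times I$ is $\iota$–invariant, so it is the full preimage of its image. That image consists of the two arcs $u\mapsto(\pm c(u),0,u)/\sqrt2$. They lie in the disk $Y=0$ and are separated by the disk $X=0$, so they form a rational tangle of slope $s$. By (T1), we may identify this tangle with $T(s)$. $\square$

*Proof of Theorem 1.2.* Write
$$
\tilde r=\rho_1\rho_2\cdots\rho_n(s_{n+1}),\qquad n\ge0,
$$
where $s_1,\dots,s_{n+1}\in\{\infty,r\}$ and $\rho_j$ is the reflection in an edge ending at $s_j$. Let $T_0$ be the upper tangle of $(S^3,K(r))$. For $1\le j\le n+1$, let $T_j$ be its tangle of slope $s_j$ (either one, if $r=\infty$). For $1\le j\le n$, let $\sigma_j$ and $F_j\colon(\Sigma,P)\times I\to T_j$ be the maps which the two lemmas assign to $\rho_j$.

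First we define the map. Arrange $n+2$ disjoint pieces from top to bottom,
$$
T_0,\quad \underbrace{(\Sigma,P)\times I,\ \dots,\ (\Sigma,P)\times I}_{n},\quad T_{n+1},
$$
with $\Sigma\times\{1\}$ as the top of each product. Send the two end pieces to $(S^3,K(r))$ by inclusion, and the products by $F_1,\dots,F_n$. Every boundary sphere is mapped homeomorphically onto $(\Sigma,P)$. Glue the bottom of each piece to the top of the next by identifying points with the same image. We obtain a pair $(M,L)$ and a map $f\colon(M,L)\to(S^3,K(r))$ with $f^{-1}(K(r))=L$.

Next we identify the source. The pieces below $T_0$ form the tangle $T_{n+1}$ with a collar attached, which is a rational tangle with boundary $\partial T_0$. The gluing map below $T_0$ is the identity, and the one below the $j$–th product is the involution $\sigma_j$. So the loop $\alpha_{s_{n+1}}$ on $\partial T_{n+1}$, pushed up through the collar, arrives on $\partial T_0$ as
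$$
\sigma_1\sigma_2\cdots\sigma_n(\alpha_{s_{n+1}})=\alpha_{\tilde r}.
$$
This tangle therefore has slope $\tilde r$, and $(M,L)=(S^3,K(\tilde r))$. Fill each end piece with the surfaces $E_u$ from the proof of Lemma 5.1. Together with the spheres $\Sigma\times\{u\}$ of the products, they are the level sets of a height function for $K(\tilde r)$.

Lastly we find the singularities. Inside the pieces there are only the $n$ branch circles $C\times\{0\}$. Each has index 2, lies in a level sphere and misses $L$.

On each side of the sphere joining piece $j$ to piece $j+1$, the map $f$ takes a collar homeomorphically onto a one-sided collar of $\Sigma$. Pull back coordinates $(p,w)$ from a thin bicollar of $\Sigma$ in $S^3$.

- If $T_j\ne T_{j+1}$, the two collars go to opposite sides of $\Sigma$, and $f$ is $(p,w)\mapsto(p,w)$.
- If $T_j=T_{j+1}$, they go to the same side, say $w\ge0$, and $f$ is $(p,w)\mapsto(p,|w|)$. The substitution $w=x|x|$ turns this into the fold $(p,x)\mapsto(p,x^2)$ along a level sphere.

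Thus $f$ is a proper branched fold map satisfying (1) and (2). It is the identity on the upper tangle, so $f_*$ preserves the upper meridian pair, and it is surjective by (T2). $\square$

This argument does not use Theorem 1.1, so it proves both theorems at once. It also displays the degree of $f$; compare [7, Proposition 6.2].

**Proposition 5.2.** *Put $e_j=1$ if $T_j$ is the upper tangle and $e_j=-1$ if it is the lower one. Orient the source and the target compatibly on $T_0$. Then*
$$
\deg f=\frac12\sum_{j=0}^{n}(-1)^j(e_j-e_{j+1}).
$$

*Proof.* The local degree at regular points is constant on each piece and changes sign exactly at the folds. Hence it equals $(-1)^je_j$ on piece $j$. A point just off $\Sigma$ has preimages only near the $n+1$ gluing spheres. Near the sphere below piece $j$ there is one preimage if $e_j\neq e_{j+1}$. Otherwise there are none, or two of opposite signs. $\square$

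**Example 5.3.** Let $r=1/3$. The reflections in $\langle1/3,0\rangle$, $\langle1/3,1/2\rangle$ and $\langle\infty,0\rangle$ are
$$
\rho(q)=\frac{q}{6q-1},\qquad \rho'(q)=\frac{5q-2}{12q-5},\qquad \rho''(q)=-q .
$$
The expression $1/9=\rho\rho''(1/3)$ has signs $(e_j)=(+,-,+,-)$. It gives a map of degree 3 from $(S^3,K(1/9))$ to $(S^3,K(1/3))$, with two branch circles and no fold. The expression $5/18=\rho\rho'(\infty)$ has signs $(+,-,-,+)$. It gives a map of degree 0 from $(S^3,K(5/18))$, with two branch circles and one fold sphere.

**Remark 5.4.** The local coordinates can be taken smooth. The identification in Lemma 4.1 matters only up to isotopy relative to $P$, so we may take it and the identification from (T1) to be diffeomorphisms.

Put $u=\sinh a$ and $Z=\sin b$. If $F(p,u)$ has distance $R$ from the vertical axis and height $Z'$, then
$$
\sqrt2\,R+iZ'=\cosh(a+ib)=1+2\sinh^2\!\big((a+ib)/2\big).
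$$
So $F$ has the smooth form $\zeta\mapsto\zeta^2$ along its branch curve. Elsewhere it is a local diffeomorphism. Choose a smooth bicollar of $\Sigma$ in which $K(r)$ is a product. The coordinates used at the gluing spheres are then smoothly compatible with the interiors of the pieces, and they define the smooth structure of the source.

## 6 A question

The construction does not depend on $P$ having four points. Let $P$ be any $\sigma$–invariant set of $2m$ points on the circle $Y=0$, none on the equator. Then $F(P\times I)$ consists of $m$ disjoint arcs in the disk $Y=0$, and so is a trivial tangle.

Now put a link $K$ in $m$–bridge position, and choose any finite sequence of such mirror reflections of its two tangles. Stacking as in Section 5 gives a link $\tilde K$ in $m$–bridge position and a proper branched fold map which induces an epimorphism $G(\tilde K)\to G(K)$.

**Question 6.1.** Let $m\ge3$, and let $\tilde K$ and $K$ be links in $m$–bridge position with a common upper tangle. Suppose that the identity of that tangle induces an epimorphism $G(\tilde K)\to G(K)$. When is this epimorphism obtained by stacking mirror reflections?

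For $m=2$ it always is, by the theorem of Lee and Sakuma [5] that $\alpha_q$ is nullhomotopic in $S^3-K(r)$ only if $q$ lies in the $\hat\Gamma_r$–orbit of $r$ or $\infty$. The corresponding problem for loops on general bridge spheres is studied by Ohshika and Sakuma [6].
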